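\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}

\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Lowest weights and metric conicalness]
{A short proof that unequal lowest weights obstruct metric conicalness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Birbrair, Fernandes and Neumann proved that a weighted homogeneous
  normal surface singularity whose two lowest weights differ is not
  bi-Lipschitz equivalent to a metric cone. We give a short elementary
  proof, which uses no $3$--manifold topology and also yields the other
  two theorems of their paper.
\end{abstract}

\maketitle

\section{Introduction and main results}

Every complex singularity is topologically a cone, and one may ask
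whether it is a cone metrically as well. For curves with their inner
metric the answer is yes. Birbrair and Fernandes \cite{BF} found the
first surfaces for which it is no, and Birbrair, Fernandes and Neumann
\cite{BFN} then showed that for weighted homogeneous surfaces a negative
answer can often be read off from the weights. The purpose of this note
is to give a simpler proof of their theorem.

Let $(V,p)$ be a germ of a normal complex surface. We embed it in some
$\C^N$ and measure distances by lengths of paths in $V$. Another
embedding changes this \emph{inner metric} only by a bi-Lipschitz
equivalence. For a closed Riemannian manifold $(M,g_M)$, the \emph{cone}
$CM$ is $(0,\infty)\times M$ with the metric $dt^2+t^2g_M$, completed by
a vertex $o$. One calls $(V,p)$ \emph{metrically conical} if it is
bi-Lipschitz homeomorphic to $(CM,o)$, where $M$ is its link.

The germ is \emph{weighted homogeneous} if it is represented by a normal
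affine surface $V$ with a \emph{good} $\C^*$--action, that is, one for
which $\lambda x\to p$ as $\lambda\to0$ for all $x\in V$. The ring
$\C[V]$ is then positively graded, and the \emph{weights}
$v_1\ge\dots\ge v_r$ of $V$ are the degrees in a minimal system of
homogeneous generators.

A convention is needed for the \emph{cyclic quotients} $\C^2/\mu_n$,
where an $n$--th root of unity $\xi$ sends $(u_1,u_2)$ to
$(\xi^qu_1,\xi u_2)$, with $1\le q\le n$ and $\gcd(q,n)=1$. (We count a
smooth point as the case $n=1$.) These carry many good actions; for
instance the straight cone $xz=y^2$ can be given the weights $(3,2,1)$.
As in \cite{BFN}, the weights of a cyclic quotient are understood to be
those of the \emph{diagonal action}, which comes from scalar
multiplication on $\C^2$.

\begin{itheorem}[\cite{BFN}]\label{th:main}
  A weighted homogeneous normal surface singularity with $v_{r-1}>v_r$
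  is not metrically conical.
\end{itheorem}

The other two theorems of \cite{BFN} take one further paragraph each.

\begin{itheorem}[\cite{BFN}]\label{th:cyclic}
  The cyclic quotient $\C^2/\mu_n$ is metrically conical exactly when
  $q=1$.
\end{itheorem}

\begin{itheorem}[\cite{BFN}]\label{th:compare}
  Two weighted homogeneous normal surface singularities $V$ and $W$,
  with weights $v_1\ge\dots\ge v_r$ and $w_1\ge\dots\ge w_k$, cannot be
  bi-Lipschitz equivalent if $v_{r-1}/v_r>w_1/w_k$.
\end{itheorem}

The proof of Theorem \ref{th:main} in \cite{BFN} considers the curve $F$
on which the generator of lowest weight equals $1$, and observes that the
action shrinks loops in $F$ faster than it moves them towards $p$. Most
of the work goes into finding a loop in $F$ that is essential in the
link. This uses the Seifert fibration of the link, the classification of
base orbifolds with cyclic fundamental group, the theorem that a
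singularity with lens space link is a cyclic quotient, and a computation
of covering degrees in that last case. The later criterion for
conicalness of Birbrair, Neumann and Pichon \cite{BNP} covers all normal
surfaces, but rests on their thick-thin decomposition.

We keep the curve $F$ and the shrinking of loops from \cite{BFN}, but we
neither need nor prove that any loop is essential in the link. In a cone
a short loop contracts inside a small ball, and this forces the
components of $F$ to be simply connected, hence copies of $\C$. A growth
estimate for polynomials in one variable then shows that $\C[V]$ is
generated by monomials. So $V$ is a cyclic quotient, and there the
contradiction is immediate.

The idea of asking a short loop to contract nearby is not new. It
underlies the fast loops of the second kind of \cite{BNP} and the choking
horns of \cite{BFGO}; see also \cite[Section 4]{FMS}. Closest to our use
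of it is the work of Kerner and Mendes \cite{KM}. Under some further
hypotheses they treat perturbed weighted homogeneous complete
intersections of any dimension, using that the Milnor fibre of a singular
complete intersection is not contractible. Our second step, Lemma
\ref{le:toric}, takes the place of that fact for arbitrary normal
weighted homogeneous surfaces. It is an elementary relative of results of
Miyanishi \cite{Mi} and Flenner and Zaidenberg \cite{FZ} on affine
surfaces that contain a cylinder.

\section{Proofs}

The two lemmas below hold for any good action, diagonal or not. Embed $V$
in $\C^r$ by minimal homogeneous generators $z_1,\dots,z_r$, so that
$p=0$ and $z_i(\lambda x)=\lambda^{v_i}z_i(x)$. Put
\[
  f=z_r,\qquad v=v_r,\qquad F=\{x\in V : f(x)=1\},\qquad
  U=\{x\in V : f(x)\ne0\}.
\]
Since $V$ is irreducible and smooth away from $p$, the set $U$ is
connected and smooth. The map $\C^*\times F\to U$,
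$(\lambda,x)\mapsto\lambda x$, is the unramified $\mu_v$--covering
obtained by extracting a $v$--th root $\lambda$ of $f$. In particular $F$
is a smooth affine curve. Fix a component $L$ of $F$ and let
$G\subset\mu_v$ be its stabilizer. As $U$ is connected,
$\C^*\times L\to U$ is again a covering, and
\begin{equation}\label{eq:cover}
  U=(\C^*\times L)/G,\qquad\text{where}\quad
  \xi(\lambda,x)=(\xi^{-1}\lambda,\xi x).
\end{equation}

\begin{lemma}\label{le:line}
  If $v_{r-1}>v_r$ and $(V,p)$ is metrically conical, then $L\cong\C$ as
  an algebraic curve.
\end{lemma}

\begin{proof}
  Let $h\colon(V,p)\to(CM,o)$ be a $K$--bi-Lipschitz homeomorphism. There
  is a $\delta\in(0,1)$ such that every open ball $B(y,\rho)$ in $CM$
  with $0<\rho\le\delta\,d(y,o)$ is contractible: by scaling we may take
  $y$ in the compact set $\{1\}\times M$, on which the injectivity radius
  is bounded below.

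  Let $\gamma$ be a smooth loop in $L$ through a point $x$, and let $t>0$
  be small. Since $f$ is $1$--Lipschitz and $f(tx)=t^v$, the ball
  $B(tx,t^v)$ of $V$ lies in $U$. In particular $d(h(tx),o)\ge t^v/K$.
  Hence
  \[
    B_t=B\bigl(h(tx),\,\delta t^v/K\bigr)
  \]
  is contractible, and $h^{-1}(B_t)\subset U$. The coordinate $z_r$ is
  constant on $\gamma$, so $t\gamma$ has length $O(t^{v_{r-1}})=o(t^v)$.
  Thus $h(t\gamma)\subset B_t$ for small $t$, and $t\gamma$ is
  null-homotopic in $U$. Lifting the homotopy to the covering
  $\C^*\times L$ and projecting to $L$, we see that $\gamma$ is
  null-homotopic in $L$.

  So $L$ is simply connected. Being a smooth affine curve, it is a
  projective curve of some genus $g$ with $e\ge1$ points removed. Its
  first Betti number $2g+e-1$ vanishes, so $g=0$ and $e=1$.
\end{proof}

\begin{lemma}\label{le:toric}
  If $L\cong\C$, then $(V,p)$ is a cyclic quotient.
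\end{lemma}

\begin{proof}
  The finite group $G$ acts on $L\cong\C$ by affine maps, so it fixes a
  point. Take a coordinate $s$ on $L$ centered there. Then $G$ acts
  diagonally on $(\lambda,s)$, and
  $\C[U]=\C[\lambda^{\pm1},s]^G$ by \eqref{eq:cover}.

  We have $z_i=\lambda^{v_i}P_i(s)$ for a polynomial $P_i$. Let
  $m=\lambda^{v_i}s^j$ be a monomial that occurs in $z_i$. It is
  $G$--invariant because $z_i$ is, so $m\in\C[U]$. Since $j\le\deg P_i$,
  there is a constant $c$ with $|s|^j\le c\,(1+|P_i(s)|)$ for all
  $s\in\C$. Multiplying by $|\lambda|^{v_i}$ gives
  \[
    |m|\le c\,\bigl(|f|^{v_i/v}+|z_i|\bigr)\qquad\text{on }U.
  \]
  Thus the rational function $m$ is locally bounded on $V$, and
  $m\in\C[V]$ by normality. Therefore $\C[V]$ is generated by these
  monomials $m$.

  This says that $V$ is a normal toric surface, and so a cyclic quotient
  \cite[Section 2.2]{Fu}. We recall the reason. The exponents $(v_i,j)$
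  generate a lattice $\Lambda$ of rank two and span a cone
  $\{a\ge0,\ b\ge0\}$, where $a,b\colon\Lambda\to\Z$ are surjective linear
  forms. By normality $\C[V]$ contains every monomial whose exponent is a
  point of $\Lambda$ in this cone. The finite cokernel of
  $(a,b)\colon\Lambda\hookrightarrow\Z^2$ is generated by either basis
  vector, so the image is $\{qa+b\equiv0\bmod n\}$ with $\gcd(q,n)=1$.
  Hence $\C[V]\cong\C[u_1,u_2]^{\mu_n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
  Suppose that $v_{r-1}>v_r$ and that $(V,p)$ is metrically conical. By
  the lemmas $L\cong\C$ and $(V,p)$ is a cyclic quotient, so by convention
  $V=\C^2/\mu_n$ with the diagonal action. Up to a scalar, $f$ is the only
  invariant of its degree, so it is a multiple of a monomial
  $u_1^au_2^b$. If $a$ were $0$, then $n$ would divide $b$, and $u_1^b$
  would be a second invariant of that degree. So $a>0$, and likewise
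  $b>0$.

  The regular functions $u_1^n$ and $u_2^n$ therefore have no zeros on
  $L\cong\C$, so they are constant there. This is impossible, because
  $(u_1^n,u_2^n)\colon V\to\C^2$ has finite fibres.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cyclic}]
  If $q=1$, the monomials of degree $n$ embed $\C^2/\mu_n$ as a straight
  cone over its link. Let $q>1$. Following \cite{BFN} we tilt the action:
  give $u_1$ and $u_2$ the weights $n+1$ and $n$, so that $u_1^au_2^b$ has
  weight $n(a+b)+a$. Among the nonconstant invariant monomials take the
  one that minimizes first $a+b$ and then $a$. Since $u_1u_2^{n-q}$ is
  invariant, it has $a+b<n$. Its weight is therefore strictly smaller than
  that of any other, so $v_{r-1}>v_r$ for the new action and we may take
  this monomial as $f$. Also $a,b>0$, since the degree of an invariant
  power of $u_1$ or $u_2$ is divisible by $n$. If the germ were metrically
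  conical, Lemma \ref{le:line} would give $L\cong\C$, which the last
  paragraph of the previous proof rules out.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:compare}]
  Embed $W$ in $\C^k$ by its generators, and suppose that
  $h\colon(V,0)\to(W,0)$ is a $K$--bi-Lipschitz homeomorphism. The
  hypothesis implies $v_{r-1}>v_r$, so we reach the contradiction of
  Theorem \ref{th:main} once we know that $L\cong\C$. By the proof of
  Lemma \ref{le:line}, it suffices to find for small $t$ a contractible
  set $B_t$ with $h(t\gamma)\subset B_t\subset B(h(tx),t^v/K)$.
  Let $S$ be the intersection of $W$ with the unit sphere. Choose $D\ge1$
  bounding the inner distance to $0$ on $S$, and $\delta\in(0,1)$ such
  that balls of $W$ with center in $S$ and radius at most $\delta$ are
  contractible. Write $h(tx)=\tau y$ with $y\in S$ and $0<\tau\le1$. The
  action of $\tau$ multiplies distances in $W$ by factors between
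  $\tau^{w_1}$ and $\tau^{w_k}$. Since $d(h(tx),0)\ge t^v/K$, the number
  $\epsilon=t^v/(KD)$ is at most $\tau^{w_k}$. So
  \[
    B_t=\tau\,B\bigl(y,\,\delta\epsilon\tau^{-w_k}\bigr)
  \]
  is contractible. It lies in $B(h(tx),\delta\epsilon)$, and it contains
  the ball about $h(tx)$ of radius
  $\delta\epsilon\tau^{w_1-w_k}\ge\delta\epsilon^{w_1/w_k}$. By hypothesis
  the length of $h(t\gamma)$ is $O(t^{v_{r-1}})=o(\epsilon^{w_1/w_k})$, so
  $h(t\gamma)\subset B_t$ for small $t$.
\end{proof}

\end{document}
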